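\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fe}{\mathrm e}
\newcommand{\Err}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A randomized splitting method for NLS]{A randomized splitting method for the nonlinear Schr\"odinger equation with data down to $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
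For the periodic nonlinear Schr\"odinger equation with $H^\gamma$-data, the known convergence orders of time-stepping methods tend to zero with $\gamma$. We show that this degeneration disappears when the nonlinear substep of the Strang splitting is placed at a random time:
$$
u^{n+1}=\fe^{i(1-\xi_n)\tau\Delta}\mathcal N_\tau\big[\fe^{i\xi_n\tau\Delta}u^n\big],\qquad \xi_n\ \text{independent and uniform on }[0,1].
$$
For the 1D cubic equation, the worst-case root-mean-square $L^2$-error is exactly of size $\sqrt{\tau\log(1/\tau)}$ for $L^2$-data, and $\tau^{(1+\gamma)/2}$ for $H^\gamma$-data with $0<\gamma\le1$. The method conserves mass and needs no filter. Its pseudospectral version, on a randomly shifted grid, needs no CFL condition.

In every dimension and for every odd power nonlinearity, the method exceeds the classical order $\gamma/2$ for all subcritical $\gamma\in(0,2]$, and we find its exact order outside three explicit ranges. In particular, it is of first order for $H^1$-solutions of the cubic equation on $\T^d$, $d\le3$. Finally, on balls of $L^2(\T)$ no deterministic splitting method converges uniformly, and no randomized one has order above $\frac12$.
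\end{abstract}

\maketitle

\section{Introduction}

We study the time discretization of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{model}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=\lambda|u|^{2p}u&&\text{for }x\in\T^d,\ t\in(0,T],\\
&u(0)=u_0\in H^\gamma(\T^d),
\end{aligned}\right.
\end{equation}
where $\T=\R/2\pi\Z$, $\lambda=\pm1$, and $d,p$ are positive integers. The scaling-critical exponent is $\gamma_c=\frac d2-\frac1p$, and solutions conserve the $L^2$-norm. For $d=p=1$ the problem is globally well-posed for all $\gamma\ge0$ \cite{Bo}.

Write
$$
S(t)=\fe^{it\Delta},\qquad \mathcal N_t(\varphi)=\fe^{-i\lambda t|\varphi|^{2p}}\varphi
$$
for the linear and the nonlinear flow. The Lie and Strang splittings iterate $S(\tau)\mathcal N_\tau$ and $S(\frac\tau2)\mathcal N_\tau S(\frac\tau2)$. Their classical analysis uses two derivatives per order of convergence \cite{BBD,Lu}. With the frequency filter of Ignat \cite{Ig}, this relation persists for rough data. Ostermann, Rousset and Schratz \cite{ORS} proved the order $\gamma/2$ on $\T$ for $0<\gamma\le2$, and this was extended to higher dimensions in \cite{JORS,JO}. On $\R^d$, a filtered splitting converges for $L^2$-data, with no uniform rate \cite{CKK}.

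Better orders have been obtained from the resonance structure of the equation \cite{OS,LW1}. For the 1D cubic equation, the modified splitting of Wu \cite{Wu} has order $\frac{4\gamma}{4+\gamma}$ for $0<\gamma<1$, and order $\frac25(1+\gamma)-$ for $1\le\gamma\le2$. That paper also asks for such gains for other powers and in higher dimensions. The best result we know below $H^1$ is due to Cao, Li, Wu and Yao \cite{CLWY}. It gives the order $\frac32\gamma-$ for $0<\gamma\le\frac12$, and $\frac{1+\gamma}2-$ for $\frac12<\gamma\le1$. All these orders vanish as $\gamma\to0$, although the equation is well-posed in $L^2$ with a locally Lipschitz flow.

\subsection{Our main result}
Let $\tau=T/L$ and $t_n=n\tau$. For a positive integer $N$, let $\Pi_N$ be the projection onto the frequencies $|k|_\infty\le N$. Let $\mathcal I_{N,y}$ be the interpolation by trigonometric polynomials with these frequencies on the grid $y+\frac{2\pi}{2N+1}\Z^d$. We also allow $N=\infty$, the semidiscrete case, in which both operators are the identity. Let $\xi_n\in[0,1]$ and $y_n\in\T^d$ be independent and uniformly distributed. The scheme is
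\begin{equation}\label{scheme}
u^0=\Pi_Nu_0,\qquad u^{n+1}=S\big((1-\xi_n)\tau\big)\,\mathcal I_{N,y_n}\,\mathcal N_\tau\big[S(\xi_n\tau)u^n\big].
\end{equation}
For $\xi_n=\frac12$ and $y_n=0$ this is the usual split-step Fourier method. A step of \eqref{scheme} has the same cost, two FFTs, and $\|u^n\|_{L^2}=\|u^0\|_{L^2}$ for every realization. We measure the error by
$$
\Err=\max_{0\le n\le L}\|u^n-u(t_n)\|_{L^2}.
$$

\begin{theorem}\label{thm:1d}
Let $d=p=1$, $0\le\gamma\le1$ and $\|u_0\|_{H^\gamma}\le R$. There are $C,\tau_0>0$, depending only on $T,\gamma,R$, such that the following holds for $\tau\le\tau_0$.
\begin{itemize}
\item[(1)] If $\gamma=0$ and $N=\infty$, then $(\E\Err^2)^{1/2}\le C\sqrt{\tau\log(1/\tau)}$.
\item[(2)] If $0<\gamma\le1$ and $1\le N\le\infty$, then $(\E\Err^2)^{1/2}\le C\big(\tau^{\frac{1+\gamma}2}+N^{-\gamma}\big)$.
\end{itemize}
\end{theorem}

For general $d$ and $p$, put
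$$
\kappa=\min\big\{\tfrac12,\ p(\gamma-\gamma_c)\big\},\qquad r=\frac1{1-\kappa}.
$$
Set $\gamma_*=\gamma_c$, with four exceptions: $\gamma_*=\frac16,\frac16,\frac12,\frac34$ for $(d,p)=(1,1),(1,2),(2,1),(3,1)$, respectively.

\begin{theorem}\label{thm:gen}
Let $\gamma>\gamma_*$, $\alpha=\min\{\gamma,2\}$ and $N=\infty$. Let $u\in C([0,T];H^\gamma)\cap L^{2p}(0,T;L^\infty)$ solve \eqref{model}. For $\tau\le\tau_0$ there is an event $\Omega_\tau$ such that
$$
\PP(\Omega_\tau^c)\le C\tau^{r-1},\qquad \big(\E[\one_{\Omega_\tau}\Err^r]\big)^{1/r}\le C\tau^{\frac\alpha2+\kappa}.
$$
If $\gamma>\frac d2$, then $\Omega_\tau$ can be taken to be the whole probability space. The constants $C,\tau_0$ depend only on $d,p,\gamma,T$ and a bound for the norm of $u$ in the above space.
\end{theorem}

Three subcritical ranges remain. They are covered by the fully discrete scheme. The Bourgain spaces $X^{s,b}$ are recalled in Section \ref{sec:tools}.

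\begin{theorem}\label{thm:rest}
Let $(d,p)=(1,2)$, $(2,1)$ or $(3,1)$, let $\gamma_c<\sigma<\gamma\le\gamma_*$, and set, respectively,
$$
\theta_*=\frac{3\gamma}{2-4\gamma},\qquad\frac\gamma{1-\gamma},\qquad\frac{4\gamma-1}{6-4\gamma}.
$$
Let $0<\theta<\theta_*$ with $\theta\le\frac12$, and let $u\in X_T^{\gamma,b'}$, $b'>\frac12$, solve \eqref{model}. For $\tau\le\tau_0$ and $N<\infty$ there is an event $\Omega_\tau$ such that
$$
\PP(\Omega_\tau^c)\le CN^{2\sigma}(\tau^\theta+N^{-\gamma})^2,\qquad \big(\E[\one_{\Omega_\tau}\Err^2]\big)^{1/2}\le C(\tau^\theta+N^{-\gamma}),
$$
with $C,\tau_0$ independent of $\tau$ and $N$. In particular, for $N\sim\tau^{-\theta/\gamma}$ the error is $O(\tau^\theta)$ in probability.
\end{theorem}

In each case $\min\{\theta_*,\frac12\}>\gamma/2$. The rates of the first two theorems are exact, including the logarithm.

\begin{theorem}\label{thm:sharp}
Let $N=\infty$ and $R>0$. There is $c>0$ such that the following holds for all small $\tau$.
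\begin{itemize}
\item[(1)] If $d=p=1$, then $\sup_{\|u_0\|_{L^2}\le R}\E\Err^2\ge c\,\tau\log(1/\tau)$.
\item[(2)] Let $0<\gamma\le2$, and let $\gamma>\gamma_*$ or $d=p=1$. There is a solution on $[0,T]$ with $\|u_0\|_{H^\gamma}\le R$ for which $\PP(\Err\ge c\tau^{\frac\gamma2+\kappa})\ge c$.
\end{itemize}
\end{theorem}

Our last result concerns all splitting methods with real coefficients. By an \emph{$m$-stage method} we mean $u^0=u_0$ and
\begin{equation}\label{general}
u^{n+1}=S(t_{n+1}-s_{n,m})\mathcal N_{c_{n,m}}S(s_{n,m}-s_{n,m-1})\cdots\mathcal N_{c_{n,1}}S(s_{n,1}-t_n)u^n.
\end{equation}
Here the real numbers $s_{n,j},c_{n,j}$ do not depend on $u_0$, and $\sum_jc_{n,j}=\tau$, $\sum_j|c_{n,j}|\le W\tau$ for a fixed $W$.

\begin{theorem}\label{thm:limit}
Let $d=p=1$, and fix $m,W,R$. The following holds for all small $\tau$, with $c>0$ independent of $\tau$ and of the coefficients in \eqref{general}.
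\begin{itemize}
\item[(1)] If the coefficients are random, with any joint law, then $\sup_{\|u_0\|_{L^2}\le R}\E\Err^2\ge c\tau$.
\item[(2)] If they are deterministic and $0\le\gamma<\frac12$, then $\sup_{\|u_0\|_{H^\gamma}\le R}\Err\ge c\tau^{\frac\gamma{1-2\gamma}}$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) For the 1D cubic equation, the order $\frac{1+\gamma}2$ exceeds that of \cite{Wu} for all $0<\gamma\le2$. It exceeds that of \cite{CLWY} by $\frac12-\gamma$ for $\gamma<\frac12$, and removes the $\epsilon$-loss for $\frac12\le\gamma\le1$. To our knowledge, Theorem \ref{thm:1d}(1) is the first convergence rate for $L^2$-data. By Theorem \ref{thm:limit}, within the class \eqref{general} it requires randomness, and it is optimal up to the logarithm.

(2) For $p=1$, $d\le3$ and $\gamma=1$, Theorem \ref{thm:gen} and mass conservation give
$$
\E\max_{0\le n\le L}\|u^n-u(t_n)\|_{L^2}\le C\tau .
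$$
Thus finite-energy solutions are approximated to first order, where the filtered splitting has order $\frac12$. The same holds for $d=1$ and every $p$.

(3) The logarithmic upper bound in Theorem \ref{thm:1d}(1) uses the recent weak-$L^6$ Strichartz estimate of Deng, Fan, Guo, Guo and Luo \cite{DFGGL}. Nothing else depends on that preprint.
\end{remark}

\subsection{Further discussions}
Sampling one random point in each step is the stratified quadrature of Haber \cite{Ha}. It is known to gain half an order for differential equations with time-irregular coefficients; see \cite{KW}. Hofmanov\'a, Kn\"oller and Schratz \cite{HKS} used it in an exponential integrator for NLS with a rough modulation, for solutions in a Sobolev algebra. Random grid shifts go back to Rogallo \cite{Ro}.

The main difficulty here is stability for unbounded solutions. Strichartz estimates at fixed discrete times fail at high frequencies, which is why filters are used. At a random time, however, the conditional expectation of the nonlinear term is a time integral, and the continuous estimates apply to it. The remainder is a martingale, and martingales lie in $H^b_t$ for every $b<\frac12$. This is enough for the $L^4$ theory. The bound $|\mathcal N_\tau(z)-z|\le2|z|$ controls its variance where the solution is large.

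We also use three known ideas. We read the scheme as a perturbed equation in continuous time, as in \cite{LW2,Wu}. We stop it in a Strichartz norm, as for stochastic NLS \cite{dBD}. For Theorem \ref{thm:gen} we use the $L^q_tL^\infty_x$ approach of \cite{BGT}.

Our bounds hold in the mean or in probability for each fixed datum, and our comparisons concern the order in $\tau$. Theorem \ref{thm:limit} does not cover filtered methods. We do not claim that Theorem \ref{thm:rest} is sharp, and we do not know whether $N=\infty$ is allowed there.

\subsection{Organization}
Section \ref{sec:tools} collects the tools. Section \ref{sec:cont} derives the error equation, and Section \ref{sec:stab} proves stability. Theorems \ref{thm:1d} and \ref{thm:rest} are proved in Section \ref{sec:err}, Theorem \ref{thm:gen} in Section \ref{sec:gen}, and the lower bounds in Section \ref{sec:low}.

\section{Notation and technical tools}\label{sec:tools}

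\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $\tau,N,n$ and of the realization. The norms $\|\cdot\|_q$ are taken over $\T^d$, and the norms of $L^q_{tx}$ and $L^q_tL^{q'}_x$ over $[0,T]\times\T^d$. Let $I_n=[t_n,t_{n+1})$ and $\Pi_{>N}=\mathrm{Id}-\Pi_N$. We set
$$
\|f\|_{X^{s,b}}=\|S(-t)f(t)\|_{H^b(\R;H^s)},
$$
and write $X^{s,b}_T$ for the space of restrictions to $[0,T]$. When $|b|<\frac12$, functions on $[0,T]$ are extended by zero. For $b>\frac12$, a bound for $S(t)\varphi$ in a Banach function space in terms of $\|\varphi\|_{H^s}$ implies the same bound for functions in $X^{s,b}$. This is the transference principle \cite[Lemma 2.9]{Tao}.

\subsection{Some technical lemmas}
The first two lemmas are known.

\begin{lemma}\label{lem:stri}
\begin{itemize}
\item[(1)] {\rm\cite{Bo}} For $d=1$, $\|f\|_{L^4_{tx}}\lesssim\|f\|_{X^{0,3/8}}$.
\item[(2)] {\rm\cite{Bo,BD,KV}} If $\hat\varphi$ is supported in a cube of side $K\ge1$ and $q\ge\frac{2(d+2)}d$, then
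$$
\|S(t)\varphi\|_{L^q_{tx}}\lesssim K^{\frac d2-\frac{d+2}q+\epsilon}\|\varphi\|_2
$$
for every $\epsilon>0$. One may take $\epsilon=0$ if $q>\frac{2(d+2)}d$.
\item[(3)] {\rm\cite[Theorem 1.1]{DFGGL}} For $d=1$, $\|S(t)\varphi\|_{L^{6,\infty}_{tx}}\lesssim\|\varphi\|_2$.
\item[(4)] {\rm\cite[p.~118]{Bo}} $\int_{\T^2}\big|\sum_{k=1}^K\fe^{i(kx-k^2t)}\big|^6dx\,dt\gtrsim K^3\log K$.
\end{itemize}
\end{lemma}

\begin{lemma}[\cite{Bo}]\label{lem:wp}
Let $d=p=1$ and $\gamma\ge0$. There is $b'>\frac12$ such that, for every $T$ and for data in a bounded subset of $H^\gamma$, the solutions are bounded in $X_T^{\gamma,b'}$ and satisfy $\|u-\tilde u\|_{X_T^{0,b'}}\lesssim\|u_0-\tilde u_0\|_2$.
\end{lemma}

The next lemma replaces the discrete Strichartz estimates.

\begin{lemma}\label{lem:time}
Let $0<b<\frac12<b'\le1$, and let $J\subset[0,T]$ be an interval.
\begin{itemize}
\item[(1)] Multiplication by $\one_J(t)$ is bounded on $X^{s,\pm b}$, uniformly in $J$. Moreover $\|\one_J\|_{H^b}\lesssim|J|^{\frac12-b}$ and $\|\one_Jf\|_{X^{s,b}}\lesssim|J|^{\frac12-b}\|f\|_{X^{s,b'}}$.
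\item[(2)] Let $\Psi(t)=\int_0^tS(-s)f(s)\,ds$ on $[0,T]$, and $\Psi_\tau=\sum_n\one_{I_n}\Psi(t_n)$. Then
$$
\|\Psi\|_{L^\infty_tL^2_x}+\|\Psi\|_{H^b_tL^2_x}+\|\Psi_\tau\|_{H^b_tL^2_x}\lesssim\|f\|_{X^{0,-b}},\qquad
\|\Psi-\Psi_\tau\|_{H^b_tL^2_x}\lesssim\tau^{1-b}\|f\|_{L^2_{tx}}.
$$
\item[(3)] If $m_j$ are $L^2$-valued martingale differences and $x_n=\sum_{j<n}m_j$, then
$$
\E\max_{n\le L}\|x_n\|_2^2+\E\Big\|\sum_{n<L}\one_{I_n}x_n\Big\|_{H^b_tL^2_x}^2\lesssim\sum_{j<L}\E\|m_j\|_2^2 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
The first two assertions of (1) are standard. Let $|\cdot|_{H^{b'}(J)}$ be the Slobodeckij seminorm, or the $L^2$-norm of the derivative if $b'=1$. Let $g$ take values in a Hilbert space, and let $t_J=\inf J$. Rescaling the Sobolev--Poincar\'e inequality on $[0,1]$ gives
\begin{equation}\label{poinc}
\|\one_J(g-g(t_J))\|_{H^b(\R)}\lesssim|J|^{b'-b}|g|_{H^{b'}(J)}.
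\end{equation}
Together with $H^{b'}\subset L^\infty$, this proves the last assertion of (1).

If the functions $g_n$ have disjoint supports, then $\|\sum g_n\|_{H^b}^2\lesssim\sum\|g_n\|_{H^b}^2$. Indeed, at most two of them contribute at each point of the double integral defining the seminorm. Hence \eqref{poinc} gives
$$
\|\Psi-\Psi_\tau\|_{H^b}\lesssim\tau^{b'-b}\|\Psi\|_{H^{b'}(0,T)}.
$$
Take $b'=1-b$ and use $\|\Psi\|_{H^{1-b}(0,T)}\lesssim\|f\|_{X^{0,-b}}$; then take $b'=1$. This proves (2).

In (3), the first term is bounded by Doob's inequality. For the second,
$$
\sum_n\one_{I_n}x_n=\sum_j\one_{[t_{j+1},T)}m_j,
$$
and these summands are orthogonal in $L^2(\Omega;H^b_tL^2_x)$. It remains to use (1).
\end{proof}

\subsection{Multilinear and $L^\infty$ estimates}

\begin{lemma}\label{lem:multi}
Let $(d,p)\in\{(1,2),(2,1),(3,1)\}$ and $\sigma>\gamma_c$. For some $b\in(0,\frac12)$,
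$$
\|f_1\cdots f_p\,g\|_{L^2_{tx}}\lesssim\|g\|_{X^{0,b}}\prod_{j=1}^p\|f_j\|_{X^{\sigma,b}}.
$$
\end{lemma}

\begin{proof}
Let $q=2p+2$, so that $\frac d2-\frac{d+2}q=\frac{\gamma_c}2$ in all three cases. Suppose $f$ has frequencies in a cube of side $K$. Lemma \ref{lem:stri}(2) bounds $\|f\|_{L^q_{tx}}$ by $K^{\gamma_c/2+\epsilon}\|f\|_{X^{0,b'}}$ for all $b'>\frac12$. The Sobolev and Bernstein inequalities bound it by $K^{d/2}\|f\|_{X^{0,1/2-1/q}}$. By interpolation, for each $\epsilon>0$ there is $b<\frac12$ with
$$
\|f\|_{L^q_{tx}}\lesssim K^{\gamma_c/2+2\epsilon}\|f\|_{X^{0,b}}.
$$
Decompose the $f_j$ dyadically, let $K$ be their largest frequency, and split $g$ into frequency cubes of side $K$. The resulting products are almost orthogonal in $L^2_x$. H\"older's inequality then gives the factor $K^{(p+1)(\gamma_c/2+2\epsilon)}$. This equals $K^{\gamma_c+2(p+1)\epsilon}$, because $p=1$ or $\gamma_c=0$. For small $\epsilon$ the dyadic sum converges.
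\end{proof}

\begin{lemma}\label{lem:Linf}
Let $\gamma>\gamma_*$. For some $\sigma<\gamma$,
$$
\|S(t)\varphi\|_{L^{2pr}_tL^\infty_x}\lesssim\|\varphi\|_{H^\gamma},\qquad\|S(t)\varphi\|_{L^{2p}_tL^\infty_x}\lesssim\|\varphi\|_{H^\sigma}.
$$
\end{lemma}

\begin{proof}
Let $q_1=6$ and $q_d=\max\{2,8/d\}$ for $d\ge2$, so that $\gamma_*=\frac d2-2/\max\{2p,q_d\}$. We claim that
\begin{equation}\label{dyad}
\|S(t)\Pi_K\varphi\|_{L^q_tL^\infty_x}\lesssim K^{\frac d2-\frac2q}\|\varphi\|_2\qquad(q_d<q<\infty).
\end{equation}
For $d=1$ this follows from Lemma \ref{lem:stri}(2) and Bernstein's inequality.

For $d\ge2$, let $\psi\ge0$ be a smooth bump equal to $1$ on $[-1,1]$, and put
$$
\mathcal K(t)=\sup_{x\in\T}\Big|\sum_k\psi(k/K)\fe^{i(kx-k^2t)}\Big|.
$$
Weyl's bound \cite[Lemma 3.18]{Bo} states that
$$
\mathcal K(t)\lesssim Kl^{-1/2}\big(1+K|\tfrac t{2\pi}-\tfrac al|^{1/2}\big)^{-1}\quad\text{if }(a,l)=1,\ 1\le l<K,\ |\tfrac t{2\pi}-\tfrac al|\le\tfrac1{lK}.
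$$
For $K\ge2$ these arcs cover all $t$. Hence $\int_0^{2\pi}\mathcal K^s\,dt\lesssim K^{s-2}\sum_ll^{1-s/2}\lesssim K^{s-2}$ for $s>4$. Taking $s=dq/2$, we get $\|\mathcal K^d\|_{L^{q/2}(-T,T)}\lesssim K^{d-4/q}$. Now \eqref{dyad} follows from Young's inequality and the $TT^*$ argument.

By \eqref{dyad}, $S(t)$ maps $B_{2,1}^{d/2-2/q}$ to $L^q_tL^\infty_x$. Real interpolation between two nearby values of $q$ replaces this space by $B_{2,q}^{d/2-2/q}$, which contains $H^{d/2-2/q}$. If $\gamma<\frac d2$, take $q=2/(\frac d2-\gamma)$; then $q>q_d$ and $q\ge2pr$. If $\gamma\ge\frac d2$, take $q$ large. This proves the first estimate. The second follows from the first, applied with any $\sigma\in(\gamma_*,\gamma)$ in place of $\gamma$.
\end{proof}

\section{Continuation of the numerical solution}\label{sec:cont}

Define
$$
F(z)=-i\lambda|z|^{2p}z,\qquad G(z)=\frac{\mathcal N_\tau(z)-z}\tau,\qquad\Gamma=G-F,\qquad H(z)=-|z|^{4p}z.
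$$
Then $H(z)=F'(z)F(z)$, where $F'$ is the real differential. With $\varrho=\max\{|z|,|z'|\}$, direct differentiation gives
\begin{equation}\label{point}
\begin{gathered}
|G(z)|\le\min\{|z|^{2p+1},2|z|/\tau\},\qquad|G(z)-G(z')|\lesssim\varrho^{2p}|z-z'|,\\
|\Gamma(z)-\Gamma(z')|\lesssim\min\{1,\tau\varrho^{2p}\}\varrho^{2p}|z-z'|,\qquad|\Gamma(z)-\tfrac\tau2H(z)|\lesssim\tau^2|z|^{6p+1}.
\end{gathered}
\end{equation}

Let $v(t)=S(-t)u(t)$, $v^n=S(-t_n)u^n$ and $s_n=t_n+\xi_n\tau$. For $t\in I_n$, set
$$
U(t)=S(t)v^n,\qquad w(t)=S(t)v(t_n),\qquad\rho(t)=u(t)-w(t)=\int_{t_n}^tS(t-s)F(u(s))\,ds.
$$
Write $\mathcal I_n=\mathcal I_{N,y_n}$. The equation and the scheme become
\begin{equation}\label{twist}
\partial_tv=S(-t)F(u),\qquad v^{n+1}=v^n+\tau S(-s_n)\mathcal I_nG(U(s_n)).
\end{equation}
Let $\mathcal F_n$ be generated by $(\xi_j,y_j)_{j<n}$. The function $U|_{[0,t_{n+1})}$ is $\mathcal F_n$-measurable, while $s_n$ is uniform on $I_n$ and independent of $\mathcal F_n$.

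The $k$th Fourier coefficient of $\mathcal I_{N,y}\varphi$ is $\sum_l\hat\varphi_{k+(2N+1)l}\fe^{i(2N+1)l\cdot y}$. Averaging in $y$, we get for $\varphi\in L^2$
\begin{equation}\label{interp}
\E_y\mathcal I_{N,y}\varphi=\Pi_N\varphi,\qquad\E_y\|\mathcal I_{N,y}\varphi-\Pi_N\varphi\|_2^2=\|\Pi_{>N}\varphi\|_2^2,\qquad\E_y\|\mathcal I_{N,y}\varphi\|_2^2=\|\varphi\|_2^2 .
\end{equation}

Put $e_n=v^n-\Pi_Nv(t_n)$, $\zeta=U-u$ and $D=G(U)-G(u)$. Then $e_0=0$, and
\begin{gather}
\zeta(t)=S(t)e_n-\Pi_N\rho(t)-\Pi_{>N}u(t)\qquad(t\in I_n),\label{zeta}\\
e_{n+1}-e_n=m_n+m_n'+\int_{I_n}S(-s)\Pi_N\big[D+\Gamma(u)\big]\,ds,\label{erreq}
\end{gather}
where
\begin{align*}
m_n&=\tau S(-s_n)\mathcal I_nG(u(s_n))-\int_{I_n}S(-s)\Pi_NG(u)\,ds,\\
m_n'&=\tau S(-s_n)\mathcal I_nD(s_n)-\int_{I_n}S(-s)\Pi_ND\,ds.
\end{align*}
By \eqref{interp}, $m_n$ and $m_n'$ are martingale differences, $m_n$ is independent of $\mathcal F_n$, and
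\begin{equation}\label{condvar}
\E\big[\|m_n'\|_2^2\mid\mathcal F_n\big]\le\tau\int_{I_n}\|D\|_2^2\,ds.
\end{equation}

For a function $g$ of time, let $[g]$ be the step function equal on each $I_n$ to the mean of $g$ over $I_n$. With $g(t)=S(-t)G(u(t))$, \eqref{interp} also gives
\begin{equation}\label{V}
V:=\sum_{n<L}\E\|m_n\|_2^2=\tau\|\Pi_N(g-[g])\|_{L^2_{tx}}^2+\tau\|\Pi_{>N}g\|_{L^2_{tx}}^2\le\tau\|G(u)\|_{L^2_{tx}}^2 .
\end{equation}

\section{Stability}\label{sec:stab}

We treat two settings together.
\begin{itemize}
\item[(A)] In Theorem \ref{thm:1d}, let $\sigma=0$, $b=\frac38$, $Y=Z=L^4_{tx}$ and $N^{\pm\sigma}=1$.
\item[(B)] In Theorem \ref{thm:rest}, take $b$ from Lemma \ref{lem:multi}, and let $Y=X^{0,b}$, $Z=X^{\sigma,b}$.
\end{itemize}
In both settings $X^{0,b}\subset Y$, and $\Pi_N$ and $\one_J(t)$ are uniformly bounded on $Y$ and $Z$. Also $\|\Pi_Nf\|_Z\lesssim N^\sigma\|f\|_Y$ and $\|\one_Ju\|_Z\lesssim|J|^{\frac12-b}$. Finally,
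\begin{equation}\label{YZ}
\big\||f|^pg\big\|_{L^2_{tx}}\lesssim\|f\|_Z^p\|g\|_Y,\qquad\|h\|_{X^{0,-b}}\lesssim\|f\|_Z^p\|g\|_{L^2_{tx}}\quad\text{if }|h|\le|f|^p|g|.
\end{equation}
The second inequality follows from the first by duality. Define the deterministic defect
$$
\beta=\|\rho\|_Y+\|\Gamma(u)\|_{X^{0,-b}}+\tau^{-\frac12}\big\|u\one_{\{\tau|u|^{2p}>1\}}\big\|_{L^2_{tx}}+N^{-\sigma}\|\Pi_{>N}u\|_Z .
$$

\begin{proposition}\label{prop:stab}
In either setting, for $\tau\le\tau_0$ there is an event $\Omega_\tau$ with
$$
\PP(\Omega_\tau^c)\lesssim N^{2\sigma}(V+\beta^2),\qquad\E\Big[\one_{\Omega_\tau}\max_n\|e_n\|_2^2\Big]\lesssim V+\beta^2 .
$$
In setting {\rm(A)}, if $\|u_0\|_2$ and $V+\beta^2$ are small enough in terms of $T$, then also
\begin{equation}\label{reverse}
(\E\Err^2)^{1/2}\ge\tfrac12\sqrt V-C\beta .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Stopping.} Let $\eta\in(0,1]$ be chosen later. Let $\nu$ be the first $n<L$ with $\|\one_{[0,t_{n+1})}\zeta\|_Z>\eta$, and let $\nu=L$ if there is none. Then $\chi_n=\one_{\{n<\nu\}}$ is $\mathcal F_n$-measurable. The function $\chi=\one_{[0,t_\nu)}$ satisfies $\|\chi\zeta\|_Z\le\eta$.

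Let $\tilde e_n=e_{\min\{n,\nu\}}$, and define $\tilde\zeta$ by \eqref{zeta} with $\tilde e_n$ in place of $e_n$. Then $\tilde\zeta=\zeta$ on $I_n$ for $n\le\nu$. The increment $\tilde e_{n+1}-\tilde e_n$ is $\chi_n$ times the right side of \eqref{erreq}.

\textbf{Step 2: A pointwise bound.} By \eqref{point}, $|D|\lesssim(|u|^{2p}+|\zeta|^{2p})|\zeta|$ and $|D|\lesssim(|u|+|\zeta|)/\tau$. We claim that
\begin{equation}\label{key}
\tau|D|^2\lesssim(|u|^{2p}+|\zeta|^{2p})|\zeta|^2+\tau^{-1}|u|^2\one_{\{\tau|u|^{2p}>1\}}.
\end{equation}
If $|\zeta|\ge|u|$, multiply the two bounds. If $|\zeta|<|u|$ and $\tau|u|^{2p}\le1$, square the first. In the remaining case, square the second.

\textbf{Step 3: Short time.} Let $J=[t_a,t_{a'})$ satisfy $\|\one_Ju\|_Z\le\eta$. For a random sequence $(x_n)$, put
$$
\tn{x}^2=\E\max_{a\le n\le a'}\|x_n\|_2^2+\E\Big\|\sum_{a\le n<a'}\one_{I_n}S(t)x_n\Big\|_Y^2 .
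$$
The quantity $\tn{\tilde e}$ is finite, since $\|e_n\|_2\le2\|u_0\|_2$. By \eqref{zeta},
$$
\big(\E\|\one_J\tilde\zeta\|_Y^2\big)^{1/2}\lesssim\tn{\tilde e}+\beta.
$$
Since $\chi\zeta=\chi\tilde\zeta$, \eqref{YZ} and \eqref{key} give, for every realization,
$$
\|\one_J\chi D\|_{X^{0,-b}}\lesssim\eta^{2p}\|\one_J\tilde\zeta\|_Y,\qquad
\tau\|\one_J\chi D\|_{L^2_{tx}}^2\lesssim\eta^{2p}\|\one_J\tilde\zeta\|_Y^2+\beta^2 .
$$
Let $M_n=\sum_{a\le j<n}\chi_jm_j$, and sum the stopped version of \eqref{erreq} from $a$. Apply Lemma \ref{lem:time}(2) to the integral terms. Apply Lemma \ref{lem:time}(3) to $\chi_jm_j$ and, using \eqref{condvar}, to $\chi_jm_j'$. We obtain
\begin{equation}\label{short}
\tn{\tilde e-\tilde e_a-M}\le C_1\eta\tn{\tilde e}+C_1\beta,\qquad\tn M\le C_2\sqrt V,
\end{equation}
where $C_1,C_2$ do not depend on $u$, $\eta$ or $J$. Fix $\eta$ with $C_1\eta\le\min\{\frac12,\frac1{10C_2}\}$. Then
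\begin{equation}\label{block}
\tn{\tilde e}\lesssim(\E\|\tilde e_a\|_2^2)^{1/2}+\sqrt V+\beta .
\end{equation}

\textbf{Step 4: Iteration.} For $\tau\le\tau_0$, the interval $[0,T)$ is a union of a bounded number of such intervals $J$. Iterating \eqref{block} from $\tilde e_0=0$, and using \eqref{zeta}, we get
$$
\E\max_n\|\tilde e_n\|_2^2\lesssim V+\beta^2,\qquad\E\|\tilde\zeta\|_Z^2\lesssim N^{2\sigma}(V+\beta^2).
$$
Let $\Omega_\tau=\{\nu=L\}$. On $\Omega_\tau$ we have $\tilde e_n=e_n$ for all $n$. On its complement, $\eta<\|\one_{[0,t_{\nu+1})}\tilde\zeta\|_Z\lesssim\|\tilde\zeta\|_Z$. Chebyshev's inequality completes the proof of the upper bounds.

\textbf{Step 5: The lower bound.} If $\|u_0\|_2$ is small, then $\|u\|_{L^4_{tx}}\le\eta$ by Lemma \ref{lem:wp}, and we may take $J=[0,T)$. From \eqref{short} we get $\tn{\tilde e}\le2C_2\sqrt V+2C_1\beta$, and hence $\tn{\tilde e-M}\le\frac15\sqrt V+2C_1\beta$. If $V+\beta^2$ is small, then $\PP(\Omega_\tau)\ge\frac12$. By independence,
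$$
\E\|M_L\|_2^2=\sum_j\PP(\chi_j=1)\,\E\|m_j\|_2^2\ge\tfrac12V.
$$
Since $\Err\ge\|\tilde e_L\|_2$, \eqref{reverse} follows.
\end{proof}

\section{Analyzing the errors}\label{sec:err}

It remains to bound $V$ and $\beta$, which involve only the exact solution.

\begin{lemma}\label{lem:Lambda}
Let $\Lambda=\int_0^T\!\int_{\T^d}\min\{1,\tau|u|^{2p}\}|u|^{2p+2}\,dx\,dt$. In both settings,
$$
V+\beta^2\lesssim\Lambda+N^{-2\sigma}\|\Pi_{>N}u\|_Z^2 .
$$
\end{lemma}

\begin{proof}
Let $B=\{\tau|u|^{2p}>1\}$. On $B$ we have $\tau^{-1}|u|^2\le|u|^{2p+2}$. With \eqref{point} and \eqref{V}, this bounds $V$, and the square of the third term of $\beta$, by $C\Lambda$. By \eqref{point} and \eqref{YZ},
$$
\|\Gamma(u)\|_{X^{0,-b}}+\|\one_BF(u)\|_{X^{0,-b}}\lesssim\big\|\min\{1,\tau|u|^{2p}\}|u|^{p+1}\big\|_{L^2_{tx}}\le\Lambda^{1/2}.
$$
Also $\|\one_{B^c}F(u)\|_{L^2_{tx}}^2\le\Lambda/\tau$. Now $S(-t)\rho=\Psi-\Psi_\tau$ in the notation of Lemma \ref{lem:time}(2), with $f=F(u)$. Apply that lemma to $\one_BF(u)$ and $\one_{B^c}F(u)$ separately. This gives $\|\rho\|_{X^{0,b}}\lesssim(1+\tau^{\frac12-b})\Lambda^{1/2}$.
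\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rest}]
Let $q=2p+2+4p\theta$. The condition $\theta<\theta_*$ is equivalent to $\frac d2-\frac{d+2}q<\gamma$. So $u\in L^q_{tx}$ by Lemma \ref{lem:stri}(2) and transference. Since $2\theta\le1$, we have $\Lambda\le\tau^{2\theta}\|u\|_{L^q_{tx}}^q$. Moreover
$$
N^{-\sigma}\|\Pi_{>N}u\|_Z+\|\Pi_{>N}u\|_{L^\infty_tL^2_x}\lesssim N^{-\gamma}.
$$
The theorem follows from Lemma \ref{lem:Lambda} and Proposition \ref{prop:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
On $\Omega_\tau^c$ we have $\Err\le2\|u_0\|_2$. So Proposition \ref{prop:stab} gives
\begin{equation}\label{total}
\E\Err^2\lesssim V+\beta^2+\|\Pi_{>N}u\|_{L^\infty_tL^2_x}^2 .
\end{equation}

\textbf{The case $\gamma=0$.} By Lemma \ref{lem:stri}(3) and transference, the set $\{|u|>a\}$ has measure $\lesssim\min\{1,a^{-6}\}$. Therefore
$$
\Lambda=\tau\iint_{|u|\le\tau^{-1/2}}|u|^6+\iint_{|u|>\tau^{-1/2}}|u|^4\lesssim\tau\log(1/\tau)+\tau .
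$$
Now use Lemma \ref{lem:Lambda}.

\textbf{The case $0<\gamma\le1$.} By Lemma \ref{lem:stri}(2), $u$ is bounded in $L^{6+2\gamma}_{tx}$. We apply Lemma \ref{lem:multi} with $(d,p)=(1,2)$ and $\sigma=\gamma$, together with Lemma \ref{lem:wp}. For two solutions of the cubic equation with bounded $H^\gamma$-data, this gives
\begin{equation}\label{Flip}
\|F(u)-F(\tilde u)\|_{L^2_{tx}}\lesssim\|u_0-\tilde u_0\|_2 .
\end{equation}
Take for $\tilde u$ first $0$ and then the spatial translates of $u$. The characterization of $H^\gamma$ by differences gives $\|F(u)\|_{L^2_tH^\gamma_x}\lesssim1$.

Next take $\tilde u=u(\cdot+h)$ with $0<h\le\tau$. Duhamel's formula gives $\|u(h)-u_0\|_2\lesssim h^{\gamma/2}+h^{1/2}$. Thus $f(t)=S(-t)F(u(t))$ satisfies
$$
\|f(\cdot+h)-f\|_{L^2_{tx}}\le\|F(\tilde u)-F(u)\|_{L^2_{tx}}+\|(S(h)-1)F(u)\|_{L^2_{tx}}\lesssim h^{\gamma/2}.
$$
It follows that
$$
\|f-[f]\|_{L^2_{tx}}^2\le\frac1\tau\int_0^\tau\|f(\cdot+h)-f\|_{L^2_{tx}}^2\,dh\lesssim\tau^\gamma .
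$$
By \eqref{point}, $\|\Gamma(u)\|_{L^2_{tx}}^2\lesssim\tau^\gamma\|u\|_{L^{6+2\gamma}_{tx}}^{6+2\gamma}$. Since $g=f+S(-t)\Gamma(u)$, \eqref{V} yields
$$
V\lesssim\tau^{1+\gamma}+\tau N^{-2\gamma}.
$$

We turn to the four terms of $\beta$.
\begin{itemize}
\item If $\gamma\le\frac14$, Lemma \ref{lem:time}(2) gives $\|\rho\|_{L^4_{tx}}\lesssim\tau^{5/8}$. If $\frac14<\gamma\le\frac12$, then $H^\gamma\subset L^4$ gives $\|\rho\|_{L^4(I_n\times\T)}\lesssim\tau^{3/4}\|F(u)\|_{L^2(I_n;H^\gamma)}$, and so $\|\rho\|_{L^4_{tx}}\lesssim\tau^{3/4}$. If $\gamma>\frac12$, then $\|\rho\|_{L^\infty_{tx}}\lesssim\tau$. In each case $\|\rho\|_Y\lesssim\tau^{\frac{1+\gamma}2}$.
\item We have $|\Gamma(u)|\lesssim\tau^{\frac{1+\gamma}2}|u|^{4+\gamma}$ and $\frac43(4+\gamma)\le6+2\gamma$. Hence $\|\Gamma(u)\|_{X^{0,-b}}\lesssim\|\Gamma(u)\|_{L^{4/3}_{tx}}\lesssim\tau^{\frac{1+\gamma}2}$.
\item On $\{\tau|u|^2>1\}$ we have $\tau^{-1}|u|^2\le\tau^{1+\gamma}|u|^{6+2\gamma}$.
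\item The norms of $\Pi_{>N}u$ in $L^4_{tx}$ and $L^\infty_tL^2_x$ are $O(N^{-\gamma})$.
\end{itemize}
Hence $\beta\lesssim\tau^{\frac{1+\gamma}2}+N^{-\gamma}$, and \eqref{total} completes the proof.
\end{proof}

\begin{remark}
For $\gamma=0$ and $N<\infty$, the same proof adds $C\|\Pi_{>N}u\|_{L^4_{tx}\cap L^\infty_tL^2_x}$ to the bound. So \eqref{scheme} converges in mean square for every $L^2$-datum as $\tau\to0$ and $N\to\infty$, in any relation. This qualitative statement does not need \cite{DFGGL}, since $\Lambda\to0$ by dominated convergence.
\end{remark}

\section{General dimensions and powers: proof of Theorem \ref{thm:gen}}\label{sec:gen}

In this section $N=\infty$ and $\mu=\tau^{\alpha/2}$. Note that $1<r\le2$ and $r-1=\kappa r$. We use the Moser estimates
\begin{equation}\label{moser}
\begin{gathered}
\|F(\varphi)\|_{H^\gamma}\lesssim\|\varphi\|_\infty^{2p}\|\varphi\|_{H^\gamma},\qquad\|H(\varphi)\|_{H^\gamma}\lesssim\|\varphi\|_\infty^{4p}\|\varphi\|_{H^\gamma},\\
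\|G(\varphi)\|_{H^\gamma}\le C_A\|\varphi\|_\infty^{2p}\|\varphi\|_{H^\gamma}\quad\text{if }\tau\|\varphi\|_\infty^{2p}\le A.
\end{gathered}
\end{equation}
The last one follows by composing $\varphi/\|\varphi\|_\infty$ with $z\mapsto(\fe^{-i\lambda a|z|^{2p}}-1)z$, where $a=\tau\|\varphi\|_\infty^{2p}$. On bounded sets, the $C^k$-norms of this map are $O_A(a)$.

We also use the Burkholder--Davis--Gundy inequality. For Hilbert-valued martingale differences $d_j$ and $1<r\le2$, it implies
\begin{equation}\label{bdg}
\E\max_n\Big\|\sum_{j<n}d_j\Big\|^r\lesssim\sum_j\E\|d_j\|^r .
\end{equation}

By \eqref{moser}, $F(u)\in L^1_tH^\gamma_x$. So $v$ has bounded variation in $H^\gamma$. By Lemma \ref{lem:Linf} and Minkowski's inequality, $u$ and $w$ are bounded in $L^{2pr}_tL^\infty_x$, uniformly in $\tau$.

\subsection{Estimates on the local errors}
For $s\in I_n$, define
$$
\ell_n(s)=\tau S(-s)G(w(s))-\big(v(t_{n+1})-v(t_n)\big),\qquad\mathcal D=\max_{n\le L}\Big\|\sum_{j<n}\ell_j(s_j)\Big\|_2 .
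$$

\begin{lemma}\label{lem:local}
We have $(\E\mathcal D^r)^{1/r}\lesssim\mu\tau^\kappa$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Time regularity.} For $0<s\le\tau$, let $d_s(t)=\|u(t+s)-u(t)\|_2$. Since $u\in L^{2p}_tL^\infty_x$, Gronwall's inequality forward and backward in time gives $d_s(t)\lesssim d_s(t')$ for all $t,t'\in[0,T-s]$. Duhamel's formula gives $\int d_s\,dt\lesssim s^{\alpha/2}+s\|F(u)\|_{L^1_tL^2_x}$. Hence $d_s(t)\lesssim\mu$ for all $t$.

\textbf{Step 2: Freezing the solution.} Let
$$
h_0=\|u\|_\infty^{2p}+\|w\|_\infty^{2p},\qquad h=h_0+[h_0],\qquad\varepsilon_n=\int_{I_n}h\,dt.
$$
Then $\|h\|_{L^r}\lesssim1$, $\sum_n\varepsilon_n\lesssim1$ and $\varepsilon_n\lesssim\tau^\kappa$. Also $\varepsilon_n\le2\tau h$ on $I_n$. Choose a time in $I_n$ at which $h_0\le[h_0]$, and let $z$ be the value of $u$ at that time. For $s\in I_n$,
$$
\tau\|z\|_\infty^{2p}\le\varepsilon_n,\qquad\|z\|_{H^\gamma}\lesssim1,\qquad\|u(s)-z\|_2+\|w(s)-z\|_2\lesssim\mu .
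$$
Below, all $O$-terms are in $L^2$. By \eqref{moser}, $S(s-s')F(u(s'))=F(z)+O(h(s')\mu)$ for $s,s'\in I_n$. Integrating in $s'$, we get
\begin{equation}\label{freeze}
\rho(s)=(s-t_n)F(z)+O(\varepsilon_n\mu),\qquad S(s)\big(v(t_{n+1})-v(t_n)\big)=\tau F(z)+O(\varepsilon_n\mu).
\end{equation}
By Step 1, $v(t_{n+1})-v(t_n)=O(\mu)$. Hence $\tau F(z)=O(\mu)$, and \eqref{point} gives $\tau\Gamma(z)=O(\varepsilon_n\mu)$. Also $G(w(s))-G(z)=O(h(s)\mu)$. Therefore $\ell_n(s)=O(\tau h(s)\mu)$, and
\begin{equation}\label{mom}
\sum_n\E\|\ell_n(s_n)\|_2^r\lesssim\mu^r\tau^{r-1}.
\end{equation}

\textbf{Step 3: The mean.} We have
$$
\E\ell_n(s_n)=\int_{I_n}S(-s)\big[\Gamma(w)-(F(u)-F(w))\big]\,ds.
$$
By \eqref{point} and $\min\{1,\tau h\}\le(\tau h)^{r-1}$,
$$
\int_{I_n}\|\Gamma(w)-\tfrac\tau2H(z)\|_2\,ds\lesssim\mu\tau^{r-1}\int_{I_n}h^r\,ds+\varepsilon_n^2\mu .
$$
Next,
$$
\|F(u)-F(w)-F'(z)\rho\|_2\lesssim\mu\,h^{1-\frac1{2p}}\|\rho\|_\infty .
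$$
By Lemma \ref{lem:Linf}, $\|\rho\|_{L^{2pr}(I_n;L^\infty)}\lesssim\|F(u)\|_{L^1(I_n;H^\gamma)}\lesssim\varepsilon_n$. H\"older's inequality therefore bounds the integral of the last display over $I_n$ by
$$
C\mu\,\varepsilon_n^{1-\frac1{2p}}\tau^{\frac\kappa{2p}}\varepsilon_n\lesssim\mu\tau^\kappa\varepsilon_n.
$$
By \eqref{freeze}, $F'(z)\rho(s)=(s-t_n)H(z)+O(\varepsilon_n^2\mu/\tau)$.

What remains of $\E\ell_n(s_n)$ is $\int_{I_n}(\frac\tau2-(s-t_n))S(-s)H(z)\,ds$. The scalar factor has mean zero, so this integral is
$$
O(\tau^2\mu\|H(z)\|_{H^\gamma})=O(\varepsilon_n^2\mu).
$$
Summing over $n$ and using $r-1\ge\kappa$, we obtain $\sum_n\|\E\ell_n(s_n)\|_2\lesssim\mu\tau^\kappa$. The variables $\ell_n(s_n)$ are independent, so the lemma follows from \eqref{bdg} and \eqref{mom}.
\end{proof}

\subsection{Bootstrap}
Let $\Theta=\|U\|_\infty^{2p}+\|w\|_\infty^{2p}$ and $a_j=\tau\Theta(s_j)$. Let $B$ be a bound for $\|w\|_{L^{2p}_tL^\infty_x}$ that is uniform in $\tau$, and put $A=2(B+1)^{2p}+1$. Let $\chi_n$ be the indicator of the event $\{\sum_{j<n}a_j\le A\}\in\mathcal F_n$.

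Suppose that $\chi_n=1$. By \eqref{twist} and \eqref{moser}, $\|v^{j+1}-v^j\|_{H^\gamma}\le C_Aa_j\|v^j\|_{H^\gamma}$ for $j<n$. Hence
\begin{equation}\label{BV}
\|v^0\|_{H^\gamma}+\sum_{j<n}\|v^{j+1}-v^j\|_{H^\gamma}\le\fe^{C_AA}\|u_0\|_{H^\gamma}.
\end{equation}
Moreover, by \eqref{point}, $e_{j+1}-e_j=\ell_j(s_j)+O(a_j\|e_j\|_2)$. The discrete Gronwall inequality gives
\begin{equation}\label{gron}
\max_{j\le n}\|e_j\|_2\le\fe^{CA}\mathcal D .
\end{equation}
If $n<L$, then \eqref{BV}, Lemma \ref{lem:Linf} and Minkowski's inequality give
\begin{equation}\label{Theta}
\int_0^{t_{n+1}}\Theta^r\,dt\lesssim1.
\end{equation}

On $I_j$ we have $U-w=S(t)e_j$. Split this function at a frequency $K$. For the low frequencies, use Bernstein's inequality and \eqref{gron}. For the high frequencies, use \eqref{BV} and the second estimate of Lemma \ref{lem:Linf}. We get
\begin{equation}\label{split}
\|U-w\|_{L^{2p}(0,t_{n+1};L^\infty)}\le C(A)\big(K^{d/2}\mathcal D+K^{\sigma-\gamma}\big).
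\end{equation}
Fix $K$, and then $\eta>0$, so that the right side is at most $1$ whenever $\mathcal D\le\eta$.

The process $Q_n=\sum_{j<n}\chi_j\big(a_j-\int_{I_j}\Theta\,dt\big)$ is a martingale. By \eqref{bdg} and \eqref{Theta},
$$
\E\max_n|Q_n|^r\lesssim\tau^{r-1}\,\E\sum_j\chi_j\int_{I_j}\Theta^r\,dt\lesssim\tau^{r-1}.
$$
Let $\Omega_\tau=\{\mathcal D\le\eta,\ \max_n|Q_n|\le1\}$. By Lemma \ref{lem:local}, $\PP(\Omega_\tau^c)\lesssim\tau^{r-1}$. On $\Omega_\tau$, if $\chi_n=1$ and $n<L$, then
$$
\sum_{j\le n}a_j=Q_{n+1}+\int_0^{t_{n+1}}\Theta\,dt\le1+(B+1)^{2p}+B^{2p}\le A,
$$
so $\chi_{n+1}=1$. By induction, $\chi_L=1$ on $\Omega_\tau$. Now \eqref{gron} and Lemma \ref{lem:local} give the error bound.

Finally, let $\gamma>\frac d2$. Then \eqref{split} holds with $L^\infty$ in time and any $\sigma\in(\frac d2,\gamma)$. Let $B$ bound $\|w\|_{L^\infty_{tx}}$, and take $A=2T(B+1)^{2p}$. The induction now works on all of $\{\mathcal D\le\eta\}$, without using $Q_n$. On $\{\mathcal D>\eta\}$ we have $\Err\le2\|u_0\|_2\mathcal D/\eta$. So $\Err\lesssim\mathcal D$ almost surely. This completes the proof of Theorem \ref{thm:gen}. \qed

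\section{Lower bounds}\label{sec:low}

\subsection{Estimates in the Wiener algebra}
Let $\|\varphi\|_\A=\sum_k|\hat\varphi_k|$ and $f(s,\varphi)=S(-s)F(S(s)\varphi)$. Uniformly in $s$, we have $\|f(s,\varphi)\|_\A\le\|\varphi\|_\A^{2p+1}$ and
\begin{equation}\label{lip}
\|f(s,\varphi)-f(s,\psi)\|\lesssim(\|\varphi\|_\A+\|\psi\|_\A)^{2p}\|\varphi-\psi\|,
\end{equation}
in the norms of both $\A$ and $L^2$. The method \eqref{general} reads $v^{n+1}=\Phi_n(v^n)$, where $\Phi_n$ is the composition of the time-$c_{n,j}$ flows of the vector fields $f(s_{n,j},\cdot)$. The scheme \eqref{scheme} with $N=\infty$ is the case $m=W=1$.

Let $\ell_n=\Phi_n(v(t_n))-v(t_{n+1})$. Gronwall's inequality and \eqref{lip} give the following two facts.

First, if $\varepsilon=\tau\|\varphi\|_\A^{2p}$ is small, then in $L^2$
\begin{equation}\label{one}
\Phi_n(\varphi)=\varphi+\sum_jc_{n,j}f(s_{n,j},\varphi)+O(\varepsilon^2\|\varphi\|_2).
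\end{equation}
The exact flow over $I_n$ has the same expansion, with $\int_{I_n}f(s,\varphi)\,ds$ in place of the sum.

Second, if $\|u_0\|_\A$ is small in terms of $T$ and $W$, then $v(t)$ and $v^n$ have $\A$-norm at most $2\|u_0\|_\A$. On this ball, $\Phi_n-\mathrm{Id}$ has $L^2$-Lipschitz constant $O(\tau)$. So $e_{n+1}-e_n=\ell_n+O(\tau\|e_n\|_2)$, and for every realization
\begin{equation}\label{back}
\Big\|\sum_{n<L}\ell_n\Big\|_2\lesssim\Err .
\end{equation}

\begin{lemma}\label{lem:sparse}
Let $d=p=1$ and $a>0$. Let $u_0=a\sum_{k\in\Sigma}\fe^{iMkx}$, where $M$ is a positive integer and $\Sigma\subset\Z$ has $K$ elements. Put $\omega=(2K-1)a^2$. There is $C_*=C_*(a,K,T)$ such that, for $M\ge C_*$,
$$
\sup_{0\le t\le T}\|v(t)-\fe^{-i\lambda\omega t}u_0\|_\A\le C_*M^{-2}.
$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{tri}
f(s,u_0)=-i\lambda a^3\sum_{k_1,k_2,k_3\in\Sigma}\fe^{iM(k_1-k_2+k_3)x}\,\fe^{2iM^2(k_1-k_2)(k_3-k_2)s}.
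\end{equation}
The terms with $k_1=k_2$ or $k_3=k_2$ add up to $-i\lambda\omega u_0$. All other terms have time frequency at least $2M^2$ in modulus. Hence $\fe^{-i\lambda\omega t}u_0$ solves the integrated form of $\partial_tv=f(t,v)$ up to an error $O_{a,K}(M^{-2})$ in $\A$. The lemma follows from \eqref{lip}, Gronwall's inequality and a continuity argument.
\end{proof}

Below, $\delta>0$ is a small constant independent of $\tau$.

\subsection{Proof of Theorem \ref{thm:sharp}}
\textbf{Part (1).} Apply Lemma \ref{lem:sparse} with $K=\lfloor\tau^{-1/5}\rfloor$, $\Sigma=\{1,\dots,K\}$ and $a=\delta K^{-1/2}$. We choose $M$ large after $\tau$ is fixed. Then $\|u_0\|_2\sim\delta$, $\omega\le2\delta^2$ and $\|u(t)\|_\A\lesssim K^{1/2}$. Hence $\tau|u|^2\le1$ and $|\rho|+|\Gamma(u)|\lesssim\tau K^{5/2}$. This gives $\beta\lesssim\tau^{1/2}$, and \eqref{V} gives $V\lesssim\tau K^2$. So \eqref{reverse} applies.

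For large $M$, Lemmas \ref{lem:sparse} and \ref{lem:stri}(4) give
$$
\|\partial_tv\|_{L^2_{tx}}^2=\|u\|_{L^6_{tx}}^6\gtrsim\delta^6\log K,\qquad\|[\partial_tv]\|_{L^2_{tx}}\lesssim\max_n\tau^{-1}\|v(t_{n+1})-v(t_n)\|_2\lesssim1 .
$$
In \eqref{V} we have $g=\partial_tv+S(-t)\Gamma(u)$. Therefore
$$
(V/\tau)^{1/2}\ge c\delta^3(\log K)^{1/2}-C.
$$
The claim follows from \eqref{reverse}.

\textbf{Part (2), $\kappa=\frac12$.} Let $K=\lceil(2/\tau)^{1/2}\rceil$ and $u_0=\delta(1+K^{-\gamma}\fe^{iKx_1})$. Write $v=z+\tilde v$, where $z(t)=\delta\fe^{-i\lambda\delta^{2p}t}$ is the spatially constant solution. For small $\delta$, \eqref{lip} gives $\|\tilde v(t)-\tilde v(0)\|_\A\le\frac12\delta K^{-\gamma}$.

Let $X_n$ be the coefficient of $\fe^{-iKx_1}$ in $\ell_n$. Expand $G$ to first order at $z(t_n)$. The complex-linear part commutes with $S(s_n)$, so its contribution is deterministic. For the antilinear part, $|\partial_{\bar z}G(z(t_n))|=p\delta^{2p}$. Therefore
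$$
X_n=x_n+\tau x_n'\fe^{2iK^2s_n}+O(\tau K^{-2\gamma}),\qquad|x_n'|\sim K^{-\gamma},
$$
with deterministic $x_n,x_n'$.

We have $|\E\fe^{2iK^2s_n}|\le(K^2\tau)^{-1}\le\frac12$. So for small $\tau$, the independent variables $X_n$ satisfy
$$
\operatorname{Var}X_n\sim\tau^2K^{-2\gamma},\qquad|X_n-\E X_n|\lesssim\tau K^{-\gamma}.
$$
Their sum $X$ thus has $\E|X|^2\gtrsim\tau^{1+\gamma}$ and $\E|X|^4\lesssim(\E|X|^2)^2$. The Paley--Zygmund inequality and \eqref{back} give the claim.

\textbf{Part (2), $\kappa<\frac12$.} Let $K=\lceil B\tau^{-1/2}\rceil$, where $B$ is a large constant, and let
$$
u_0=\delta K^{-\gamma-\frac d2}\sum_{k\in\{1,\dots,K\}^d}\fe^{ik\cdot x}.
$$
Then $\|u_0\|_{H^\gamma}\lesssim\delta$. By Lemma \ref{lem:Linf} and \eqref{moser}, the usual fixed-point argument gives a small solution in $C([0,T];H^\gamma)\cap L^{2p}_tL^\infty_x$. Moreover $\|u_0\|_2\sim\delta K^{-\gamma}$ and $\varepsilon=\tau\|u_0\|_\A^{2p}\sim_{B,\delta}\tau^\kappa$. By \eqref{one},
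$$
e_1=\tau f(s_0,u_0)-\int_0^\tau f(s,u_0)\,ds+O(\varepsilon^2\|u_0\|_2).
$$

If $s\le cK^{-2}$ and $|x|\le cK^{-1}$, then $|S(s)u_0(x)|\ge\frac12\|u_0\|_\A$. So on the event $\{s_0\le cK^{-2}\}$, which has probability $\gtrsim B^{-2}$, the first term has norm at least $c_1\varepsilon\|u_0\|_2$. Here $c_1$ does not depend on $B$.

Van der Corput's second derivative test gives $\|S(s)u_0\|_\infty\lesssim\|u_0\|_\A(s^{1/2}+K^{-1}s^{-1/2})$. So the integral has norm $\lesssim\varepsilon\|u_0\|_2(\tau^{1/2}+B^{-1})$. Fix $B$ large. For small $\tau$, on the above event,
$$
\Err\ge\|e_1\|_2\gtrsim\varepsilon\|u_0\|_2\sim\tau^{\kappa+\frac\gamma2}.
$$
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:limit}}
\textbf{Part (1).} Apply Lemma \ref{lem:sparse} with $a=\delta$, $\Sigma=\{0,1,k\}$ for $k\ge3$, and a fixed large $M\ge\tau^{-1/2}$. The constants do not depend on $k$. By \eqref{tri}, the coefficient of $\fe^{iM(k+1)x}$ in $f(s,u_0)$ is $-2i\lambda\delta^3\fe^{2iM^2ks}$. In $v(T)-u_0$ this coefficient is $O(\tau)$. Summing \eqref{one} with $\varphi=v(t_n)$ and using \eqref{back}, we obtain
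$$
\Err\ge c|\mathcal Q(k)|-C\tau,\qquad\mathcal Q(k)=\sum_{n,j}c_{n,j}\fe^{-i\lambda\omega t_n}\fe^{2iM^2ks_{n,j}}.
$$

For small $\delta$ we have $|\mathcal Q(0)|\ge T/2$. Group the $mL$ terms according to the value of $\fe^{2iM^2s_{n,j}}$. The Ces\`aro mean of $|\mathcal Q(k)|^2$ over $k\ge3$ converges to the sum of the squared moduli of the grouped coefficients. By the Cauchy--Schwarz inequality, this limit is at least $T^2/(4mL)$. Since $|\mathcal Q|\le WT$, dominated convergence gives a deterministic $k\ge3$ with $\E|\mathcal Q(k)|^2\ge T\tau/(8m)$. This proves (1).

\textbf{Part (2).} We use only the first step, and write $c_j,s_j$ for $c_{0,j},s_{0,j}$. Let $K=\lceil\tau^{-1/(1-2\gamma)}\rceil$ and $\varphi=\delta K^{-\gamma-\frac12}\sum_{k=1}^K\fe^{ikx}$. Then $\|\varphi\|_{H^\gamma}\lesssim\delta$ and $\tau\|\varphi\|_\A^2\sim\delta^2$. Put
$$
\psi(t)=\|S(t)\varphi\|_4^4=2\pi\delta^4K^{-4\gamma-2}\sum_{k,l\in\Z}(K-|k|-|l|)_+\,\fe^{2iklt}.
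$$

Fix $|k|\le K/4$, and apply the pigeonhole principle to the points $(2kls_j)_j\in\T^m$ with $0\le l\le K/4$. Taking differences, we find at least $c(m,W)K$ integers $|l|\le K/4$ such that $|\fe^{2ikls_j}-1|\le\frac1{2W}$ for all $j$. For these $l$, we have $|\sum_jc_j\fe^{2ikls_j}|\ge\tau/2$. Consequently,
$$
\sum_{j,j'}c_jc_{j'}\psi(s_j-s_{j'})=2\pi\delta^4K^{-4\gamma-2}\sum_{k,l}(K-|k|-|l|)_+\Big|\sum_jc_j\fe^{2ikls_j}\Big|^2\gtrsim\delta^4K^{1-4\gamma}\tau^2 .
$$
So for some $j'$,
$$
\Big|\sum_jc_j\psi(s_j-s_{j'})\Big|\gtrsim\delta^4K^{1-4\gamma}\tau\sim\delta^2\|\varphi\|_2^2.
$$

Take $u_0=S(-s_{j'})\varphi$, so that $(f(s,u_0),u_0)_{L^2}=-i\lambda\psi(s-s_{j'})$. By Lemmas \ref{lem:stri}(1) and \ref{lem:time}(1), $\int_0^\tau\psi(s-s_{j'})\,ds\lesssim\tau^{1/2}\|\varphi\|_2^4$. Pairing the expansion of $e_1$ given by \eqref{one} with $u_0$, we get
$$
\|e_1\|_2\ge\big(c\delta^2-C\delta^2\tau^{1/2}-C\delta^4\big)\|\varphi\|_2\gtrsim K^{-\gamma}\sim\tau^{\frac\gamma{1-2\gamma}},
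$$
once $\delta$ and $\tau$ are small. \qed

\end{document}
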